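# The Ends of the Branching Hierarchy of Time-Periodic Solutions of the Benjamin-Ono Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the time-periodic solutions of the Benjamin-Ono equation on the circle and measure how many lie outside Wilkening's hierarchy of multi-periodic solutions. For each period $T$, the set of $T$-periodic solutions is the closure of the hierarchy, it is contractible, and each missing solution is the end of a unique infinite cascade of bifurcations. For every $T$, these ends include real analytic solutions with infinitely many particles. The means of the ends that belong to $H^s$ form a set of Hausdorff dimension exactly $2/(1+2s)$. We prove this for every $T$ when $s\ge5/2$, for almost every $T$ when $s\ge3/4$, and for a residual set of $T$ when $s\ge1/2$. If instead the mean is held at zero, the periods of such solutions form a set of dimension $3/(2+2s)$ for $s\ge1$, and a smooth one exists precisely when $T/2\pi$ is a Liouville number from below.

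## 1 Introduction

Long internal waves in a deep stratified fluid are modeled by the Benjamin-Ono equation
$$u_t=Hu_{xx}-uu_x,\qquad x\in\mathbb R/2\pi\mathbb Z,\tag{1}$$
where the Hilbert transform $H$ has symbol $-i\operatorname{sgn}(k)$. Following numerical work with Ambrose [1], Wilkening [13] arranged the time-periodic members of the multi-periodic families [3, 12] into a hierarchy whose levels are joined by bifurcations. Each of these solutions is described by finitely many particles in the unit disk, and the mean must be allowed to vary for the levels to connect. He conjectured that the hierarchy contains every time-periodic solution.

The closest subsequent work is that of Gérard, Kappeler and Topalov [8, Theorem 5], which uses the Birkhoff coordinates of [6, 7] and concerns solutions of mean zero. They proved that a $T$-periodic solution in $L^2$ is multi-periodic if $T/\pi$ is rational. When $T/\pi$ is irrational, they constructed $T$-periodic solutions in $L^2\setminus H^1$ that are not. Thus the conjecture fails for rough solutions. Their theorem does not say whether it holds for smooth solutions, how the new solutions are related to the hierarchy, or how many of them have a given regularity.

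The purpose of this paper is to address these three questions. We show that, at fixed period and modulo phases, the periodic solutions form a tree. The hierarchy consists of its finite branches, and all other solutions are ends of infinite branches. The conjecture fails for every period, even among real analytic solutions. Our main results are exact formulas for the Hausdorff dimension of the set of means, and of the set of periods, at which it fails in $H^s$. In particular, for a residual set of periods and almost every mean, ends exist in the energy space $H^{1/2}$ and in no smaller Sobolev space.

We take from [8] the idea of opening a sparse sequence of gaps with resonant frequencies. Our lower bounds use the classical second moment method [9] and sets with large intersection [4, 5]. The upper bounds rest on the observation that the bifurcation thresholds of [13] give rational approximations to $T/2\pi$ that all lie on one side of it. We count these with determinants, in the spirit of the study of integer points near curves [10]. The lower bounds hold for all $s\ge1/2$. We expect them to be sharp throughout that range for typical parameters, but we prove this only in the ranges stated in the abstract.

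In Section 2, we recall the Birkhoff coordinates. In Section 3, we classify the periodic solutions and describe how they are connected. In Section 4, we construct analytic solutions outside the hierarchy and characterize the periods that admit smooth ones of mean zero. In Section 5, we prove the dimension formulas. Section 6 contains explicit examples, and Appendix A contains the approximation result needed for the lower bounds.

## 2 Birkhoff coordinates and particle trajectories

Throughout, $H^s$ is the real Sobolev space on the circle, $s>-1/2$, and solutions are those given by the continuous flow of [7]. Periods need not be minimal. We write
$$\omega=2\pi/T,\qquad a=T/2\pi .$$

If $u$ has mean $\alpha_0$, the substitution $u=\alpha_0+2v(x-\alpha_0t,t)$ turns (1) into the equation $v_t=Hv_{xx}-(v^2)_x$ studied in [6, 7]. Let $\zeta_n(u)$, $n\ge1$, be the Birkhoff coordinates of $(u-\alpha_0)/2$. We call $\gamma_n=|\zeta_n|^2$ the $n$th gap and set $\Gamma_n=\sum_{k\ge n}\gamma_k$. We use the following facts from [6, Theorem 3], [7] and [8, Theorem 4].

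**(B1)** The map $u\mapsto(\alpha_0,\zeta)$ is a homeomorphism from $H^s$ onto $\mathbb R\times\{\zeta:\sum n^{1+2s}|\zeta_n|^2<\infty\}$.

**(B2)** Under (1), the mean is constant and $\zeta_n(t)=\zeta_n(0)e^{i\Omega_nt}$, where
$$\Omega_n=n^2-\alpha_0n-2(\Gamma_1+\dots+\Gamma_n).\tag{2}$$
The term $-\alpha_0n$ accounts for the translation by $\alpha_0t$.

**(B3)** All gaps beyond the $N$th vanish if and only if there are particles $\beta_1,\dots,\beta_N$ in the open unit disk such that
$$u=\alpha_0+\sum_{l=1}^Nu_{\beta_l},\qquad u_\beta(x)=4\operatorname{Re}\frac{\beta e^{ix}}{1-\beta e^{ix}}.$$

The *level* of $u$ is its number of non-zero gaps. The *torus* of $u$ is the compact set of functions with the same mean and gaps. Solutions of finite level are the $2\pi$-periodic multi-periodic solutions [6, 8, 11]. The time-periodic ones, including constants and traveling waves, make up the hierarchy of [13].

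The particles can be recovered from the function
$$Q_u(z)=\exp\Big(-\sum_{k\ge1}\frac{\hat u_k}{2k}z^k\Big),\qquad |z|<1,\tag{3}$$
which equals $\prod(1-\beta_lz)$ in the situation of (B3).

## 3 Infinite cascades of bifurcations

Fix $T>0$. Given a finite or infinite sequence of pairs $(k_j,\nu_j)\in\mathbb N\times\mathbb Z$, $j\ge1$, define
$$n_0=0,\qquad n_j=k_1+\dots+k_j,\qquad \mu_j=n_{j-1}+n_j+\frac{\omega\nu_j}{k_j}.$$
We call the sequence a *cascade* if $\mu_1>\mu_2>\cdots$. An infinite cascade *ends at* $\alpha_0\in\mathbb R$ if $\mu_j\to\alpha_0$. A cascade of finite length $M$ ends at any $\alpha_0<\mu_M$, and we then set $\mu_{M+1}=\alpha_0$. The empty cascade ends at every $\alpha_0$.

**Theorem 1.** *Let $s>-1/2$, and let $\mathcal P\subset H^s$ be the set of initial data of $T$-periodic solutions.*

*(a) A function $u\in H^s$ of mean $\alpha_0$ lies in $\mathcal P$ if and only if there is a cascade ending at $\alpha_0$ such that*
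$$\gamma_{n_j}=\tfrac12(\mu_j-\mu_{j+1})\tag{4}$$
*and all other gaps vanish. This cascade is unique. Every cascade ending at $\alpha_0$ with $\sum n_j^{1+2s}(\mu_j-\mu_{j+1})<\infty$ occurs.*

*(b) There is a continuous map $(r,u)\mapsto R_ru$ from $[0,\infty)\times\mathcal P$ to $\mathcal P$, with $R_0u=u$, such that $R_ru$ has mean $\alpha_0+r$ and its cascade consists of the entries of the cascade of $u$ with $\mu_j>\alpha_0+r$. The set $\mathcal P$ is contractible, and is the closure of its elements of finite level.*

*(c) If $u\in\mathcal P$ is not constant, every path in $\mathcal P$ from $u$ to a constant meets the torus of $R_ru$ for each $0<r<\mu_1-\alpha_0$.*

Thus $u$ is reached by starting at the constant $\mu_1$ and lowering the mean. When the mean passes $\mu_j$, the solution moves to level $j$ as $k_j$ particles are born at the origin. By (c), there is no other route. Finite cascades give the parameters of [13, Theorem 2] listed in reverse order, with the gaps playing the role of the $s_j$ there.

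*Proof.* (a) Let $n_1<n_2<\cdots$ be the indices of the non-zero gaps, and put $n_0=0$, $\Omega_0=0$ and $k_j=n_j-n_{j-1}$. Since $\Gamma_n=\Gamma_{n_j}$ for $n_{j-1}<n\le n_j$, formula (2) gives
$$\Omega_{n_j}-\Omega_{n_{j-1}}=k_j\big(n_{j-1}+n_j-\alpha_0-2\Gamma_{n_j}\big).$$
By (B1) and (B2), $u\in\mathcal P$ exactly when each of these differences equals $-\omega\nu_j$ for an integer $\nu_j$, that is, when
$$2\Gamma_{n_j}=\mu_j-\alpha_0.\tag{5}$$
The numbers $\Gamma_{n_j}$ are positive and strictly decreasing, and tend to zero if there are infinitely many. Hence the $(k_j,\nu_j)$ form a cascade ending at $\alpha_0$, and (4) holds. Conversely, summing (4) gives (5). The last assertion follows from (B1).

(b) Put $\Gamma_n^r=\max(\Gamma_n-r/2,0)$ and $\gamma_n^r=\Gamma_n^r-\Gamma_{n+1}^r\in[0,\gamma_n]$. Let $R_ru$ have mean $\alpha_0+r$ and coordinates $\zeta_n\sqrt{\gamma_n^r/\gamma_n}$, taken to be zero when $\gamma_n=0$. Each coordinate is continuous in $(r,u)$ and bounded by $|\zeta_n|$, so $R$ is continuous by (B1) and dominated convergence.

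If $\gamma_n^r>0$, then $\Gamma_k^r=\Gamma_k-r/2$ for all $k\le n$, so $\Omega_n$ is unchanged. Hence $R_ru\in\mathcal P$, and (5) identifies its cascade, which is finite for $r>0$. Since $\mathcal P$ is closed, it is the closure of its elements of finite level. The map $(\theta,u)\mapsto R_{2\theta\Gamma_1(u)}u$, $0\le\theta\le1$, is a deformation retraction of $\mathcal P$ onto the line of constants.

(c) We first claim that if $v\in\mathcal P$ has $\gamma_N>0$, then all nearby $w\in\mathcal P$ have the same cascade as $v$ up to the entry with $n_j=N$. Indeed, $\gamma_N(w)>0$ and the frequencies $\Omega_1(w),\dots,\Omega_N(w)$ are bounded, so this part of the cascade of $w$ ranges over a finite set. By (4), so do the gaps $\gamma_n(w)$ with $n<N$. By continuity, these gaps, and then the integers $\nu_i$, agree with those of $v$ when $w$ is close enough.

Now let $X$ be the torus of $R_ru$, let $M\ge1$ be its level, and put $b=\alpha_0+r$. Define
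$$\mathcal D=\{v\in\mathcal P:\ \alpha_0(v)<b,\ \ R_{b-\alpha_0(v)}v\in X\}.$$
This set contains $u$ and no constant, and $\mathcal D\cup X$ is closed by continuity of $R$. It remains to show that $\mathcal D$ is open in $\mathcal P$, for then a path can leave $\mathcal D$ only through $X$.

If $v\in\mathcal D$ has level greater than $M$, nearby $w$ share its first $M+1$ entries and so lie in $\mathcal D$. If $v$ has level $M$, nearby $w$ share its $M$ entries. By (5), any further entry of $w$ satisfies $\mu_j\le\alpha_0(w)+2\Gamma_{n_M+1}(w)<b$, so again $w\in\mathcal D$. $\square$

## 4 Solutions with infinitely many particles

Next we study the regularity of the ends. Put
$$\xi=-a\alpha_0,\qquad \Delta(m,n)=a(n^2-m^2)+\xi(n-m).$$
For an infinite cascade ending at $\alpha_0$, let $d_j=n_j^2-n_{j-1}^2$ and
$$\varepsilon_j=ak_j(\mu_j-\alpha_0)=ad_j+\xi k_j+\nu_j>0.\tag{6}$$
Summation by parts gives
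$$\sum n_j^{1+2s}(\mu_j-\mu_{j+1})=\sum\big(n_j^{1+2s}-n_{j-1}^{1+2s}\big)(\mu_j-\alpha_0).$$
The ratio of $n_j^{1+2s}-n_{j-1}^{1+2s}$ to $n_j^{2s}k_j$ lies between $1$ and $1+2s$. Hence the cascade belongs to a solution in $H^s$ if and only if
$$\sum_jn_j^{2s}\varepsilon_j<\infty.\tag{7}$$

We will build cascades in the following way. Let $\langle y\rangle$ be the representative of $y$ modulo 1 in $(0,1]$. Suppose that functions $\psi_j:\mathbb N\to(0,1]$ satisfy
$$\liminf_{n\to\infty}\frac{\langle\Delta(m,n)\rangle}{\psi_j(n)}=0\qquad\text{for all } j\ge1,\ m\ge0.\tag{8}$$
Then we may choose $n_j$ inductively so that the $k_j$ strictly increase and the numbers $\varepsilon_j=\langle\Delta(n_{j-1},n_j)\rangle$ strictly decrease, with
$$\varepsilon_j<2^{-j}\psi_j(n_j).\tag{9}$$
Formula (6) defines integers $\nu_j$, and $\mu_j-\alpha_0=\omega\varepsilon_j/k_j$ strictly decreases to zero. Thus (8) yields an infinite cascade that ends at $\alpha_0$ and satisfies (9).

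We call $a$ a *Liouville number from below* if, for every $r$, there are infinitely many pairs $(p,q)\in\mathbb Z\times\mathbb N$ with $0<aq-p<q^{-r}$.

**Theorem 2.** *(a) For every $T>0$, there is a dense $G_\delta$ set of means $\alpha_0$ for which (1) has a $T$-periodic solution of infinite level that is real analytic in $x$ and has the form*
$$u(x,t)=\alpha_0+\sum_{l=1}^\infty u_{\beta_l(t)}(x),\qquad 0<|\beta_l(t)|<1,\quad\sum_l|\beta_l(t)|<\infty.\tag{10}$$
*The same holds with $\alpha_0=0$ for a dense $G_\delta$ set of periods.*

*(b) There is a $C^\infty$, $T$-periodic solution of mean zero and infinite level if and only if $T/2\pi$ is a Liouville number from below.*

*Proof.* (a) Let $Q_N$ be the function (3) associated with the coordinates $(\zeta_1,\dots,\zeta_N,0,\dots)$. By (B3) and (B1), it is a polynomial of degree at most $N$ whose coefficients are continuous in $\zeta$. By uniform continuity, there is $\rho(N)\in(0,1]$ such that
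$$\max_{n\le N}|\zeta_n|\le N,\quad\gamma_N\le\rho(N)\qquad\Longrightarrow\qquad|Q_N-Q_{N-1}|\le2^{-N}\ \text{ on }|z|\le e^N.$$

Suppose $u\in L^2$ has infinite level and $\gamma_N\le\rho(N)$ for all large $N$. Then $Q_N$ converges locally uniformly to an entire function, which is $Q_u$ by (B1). For large $N$ and $|z|\le e^N$,
$$|Q_u(z)|\le|Q_N(z)|+1\le(1+e^N)^N+1,$$
so $Q_u$ has order zero. Hadamard's theorem gives $Q_u=\prod(1-\beta_lz)$ with $\sum|\beta_l|<\infty$. The function $-zQ_u'/Q_u=\frac12\sum_{k\ge1}\hat u_kz^k$ has square summable coefficients, so it has no pole in the closed unit disk. Hence $|\beta_l|<1$, and $u$ is real analytic and of the form (10). The product is infinite by (B3). Since the gaps are conserved, these conclusions hold at all times.

Now suppose (8) holds with $\psi_j=\rho$. By (7) and (9), the resulting cascade gives a solution in $L^2$. It satisfies $\gamma_{n_j}<\omega\varepsilon_j/2\le\rho(n_j)$ for large $j$, so the previous paragraph applies.

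For fixed $T$, $m$ and $i\ge1$, consider the set of $\alpha_0$ such that $\langle\Delta(m,n)\rangle<\rho(n)/i$ for some $n>m+i$. It is open. It is also dense, because the condition for a single $n$ defines a non-empty set of period $\omega/(n-m)$. By Baire's theorem, (8) holds on a dense $G_\delta$ set. When $\alpha_0=0$, the same argument applies in the variable $a$, with period $1/(n^2-m^2)$.

(b) If such a solution exists, then (6) and (7) give $0<ad_j+\nu_j\le n_j^{-2r}\le d_j^{-r}$ for every $r>0$ and all large $j$. Since $d_j\ge n_j\to\infty$, $a$ is a Liouville number from below.

Conversely, if $0<aq-p<q^{-j-2}$ and $n=m+q$, then $\Delta(m,n)=(q+2m)aq$, so
$$\langle\Delta(m,n)\rangle\le(q+2m)q^{-j-2}.$$
Thus (8) holds with $\psi_j(n)=n^{-j}$, and (9) implies (7) for every $s$. $\square$

## 5 The dimension of the set of ends

Let $E_s(T)$ be the set of means of $T$-periodic solutions of infinite level in $H^s$. Let $F_s$ be the set of periods $T$ for which $0\in E_s(T)$. We write $\dim$ for Hausdorff dimension and $\operatorname{div}(q)=q^{o(1)}$ for the number of divisors of $q$.

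We will use two standard facts. First, a set has dimension at most $\sigma$ if each of its points lies in infinitely many members of a family of intervals with $\sum|I|^\sigma<\infty$. The second follows from the Smith normal form.

**(L)** Let $v_1,\dots,v_{r-1}\in\mathbb Z^r$ be linearly independent, and let $g$ be the gcd of their maximal minors. The form $\nu\mapsto\det(\nu,v_1,\dots,v_{r-1})$ maps $\mathbb Z^r$ onto $g\mathbb Z$, and takes each value on exactly $g$ classes modulo $\sum\mathbb Zv_i$. Hence at most $Y$ classes give a value in $(0,Y]$, and at most $Y+g$ give a value in any interval of length $Y$.

**Theorem 3.** *(a) For every $T>0$, the set $E_{1/2}(T)$ has full Lebesgue measure, and $\dim E_s(T)\ge2/(1+2s)$ for all $s\ge1/2$.*

*(b) The equality*
$$\dim E_s(T)=\frac2{1+2s}$$
*holds in each of the following cases:*

1. *$T$ is arbitrary and $s\ge5/2$;*
2. *$T$ lies outside a fixed set of measure zero and $s\ge3/4$;*
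3. *$T/\pi$ is rational or a Liouville number, and $s\ge1/2$.*

*Proof.* We use $\xi$ in place of $\alpha_0$ as the variable.

(a) Fix $m\ge0$ and $0<\delta\le1$. Apply Theorem 5(a) of Appendix A, with $n-m$ running through the primes and with targets of length $\delta/n$. It shows that, for almost every $\xi$, we have $\langle\Delta(m,n)\rangle<\delta/n$ for infinitely many $n$. Hence (8) holds almost everywhere with $\psi_j(n)=1/n$, and (9) gives (7) with $s=1/2$.

Next let $\tau>2s\ge1$, and let $U_m$ be the set of $\xi$ such that $\langle\Delta(m,n)\rangle<n^{-\tau}$ for infinitely many $n$. By Theorem 5(b) with $\kappa=1$, the set $\bigcap_mU_m$ has dimension at least $2/(1+\tau)$. Its points satisfy (8) with $\psi_j(n)=n^{-2s}$. Letting $\tau\downarrow2s$ gives the lower bound.

(b) We may assume $s>1/2$. Put $\tau=2s$, fix $\sigma\in(2/(1+\tau),1)$, and let
$$\eta=(1+\tau)\sigma-2>0.$$
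We cover $\xi$ modulo 1. Consider the cascade of a solution of infinite level in $H^s$. By (7),
$$0<\varepsilon_j\le n_j^{-\tau}\quad\text{for all large }j.\tag{11}$$
Given $a$, $n_{j-1}$, $n_j$ and $\nu_j$, this confines $\xi$ to an interval of length $n_j^{-\tau}/k_j$. Define
$$h_j=k_{j+1}\nu_j-k_j\nu_{j+1},\qquad V_j=k_jk_{j+1}(k_j+k_{j+1}),\qquad a_j=h_j/V_j.$$
The numbers $1/a_j$ are the bifurcation thresholds called $\tau_j$ in [13]. The definition of $\mu_j$ gives $(k_j+k_{j+1})(a_j-a)=a(\mu_j-\mu_{j+1})$, and therefore
$$0<a_j-a<\frac{\varepsilon_j}{k_j(k_j+k_{j+1})},\qquad\text{equivalently}\qquad0<h_j-aV_j<\varepsilon_jk_{j+1}.\tag{12}$$
Thus $a_j\to a$ strictly from above, so
$$a_j>a_{j+1}\quad\text{for infinitely many }j.\tag{13}$$

*Case 1: $\tau\ge5$.* For three consecutive terms $l<m<n$ of the sequence $(n_j)$, write $k=m-l$, $k'=n-m$ and $g=\gcd(k,k')$. Let $\nu,\nu',h,V$ be the corresponding quantities above. We distinguish fast and slow cascades.

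Suppose first that $n>lm$ for infinitely many such triples. We may assume $l\ge2$, so that $k'\ge n/2$. By (11) and (12), $h$ lies in an interval of length $nm^{-\tau}$ determined by $a,l,m,n$. By (L), there are at most $nm^{-\tau}+g$ choices of $(\nu,\nu')$ modulo $\mathbb Z(k,k')$. Each confines $\xi$ modulo 1 to an interval of length at most $2n^{-\tau-1}$.

Now $g=\gcd(k,n-l)$ and $\sum_{k\le K}\gcd(k,q)\le K\operatorname{div}(q)$. So the number of intervals with a given $n$ is at most
$$n\sum_mm^{1-\tau}+\sum_{2\le l<n}\frac nl\operatorname{div}(n-l)\le n^{1+o(1)}.$$
The sum of the $\sigma$th powers of their lengths is at most $\sum_nn^{-1-\eta+o(1)}<\infty$.

Suppose instead that $n_{j+1}\le n_{j-1}n_j$ for all large $j$. Take a large $j$ as in (13), and let $(l,m,n)=(n_j,n_{j+1},n_{j+2})$. Then $m\le l^2$ and $n\le m^2$. Let $B$ be the denominator of $a_{j+1}=h/V$ in lowest terms. From $1/(BV_j)\le a_j-a_{j+1}<a_j-a$ and (12), we obtain
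$$B>\frac1{\varepsilon_jk}\ge\frac{l^\tau}m\ge l^3\ge lm.\tag{14}$$

We count all integer data satisfying these conditions with $l,m,n,k',g$ in dyadic ranges $[L,2L)$, $[M,2M)$, $[N,2N)$, $[K,2K)$, $[G,2G)$. By (11) and (12), the lattice point $P=(V/g,h/g)$ lies in a parallelogram
$$0\le X\le CMKN/G,\qquad0\le Y-aX\le CKM^{-\tau}/G,$$
where $C$ is an absolute constant.

If all the points $P$ lie on one line through the origin, they are multiples of a primitive vector whose first coordinate is at least $LM$, by (14). There are then $O(KN/(LG))$ of them. Otherwise the parallelogram contains three non-collinear lattice points. By Pick's theorem, the number of its lattice points is then bounded by a constant times its area. The area is $O(K^2NM^{1-\tau}/G^2)$, which is again $O(KN/(LG))$ because $K=O(M^2)$ and $L\le M$.

Both $k$ and $k'$ divide $V/g$, so each $P$ arises from at most $N^{o(1)}$ triples $(k,k',h)$. Each triple gives $g$ classes $(\nu,\nu')$ by (L), and there are $O(L)$ choices of $l$. We obtain at most $KN^{1+o(1)}$ intervals of length at most $N^{-\tau}/K$. Their contribution is at most
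$$K^{1-\sigma}N^{1-\tau\sigma+o(1)}\le N^{-\eta+o(1)}.$$
For each dyadic $N$ there are $O(\log^4N)$ choices of the other ranges, so the total converges. Hence $\dim E_s(T)\le\sigma$.

*Case 2: $\tau\ge3/2$.* Take a large $j$ as in (13), and relabel $n_{j-1},\dots,n_{j+2}$ as $n_0,\dots,n_3$. Let $\nu,k,d\in\mathbb Z^3$ be the vectors with entries $\nu_i,k_i,d_i$, $i=1,2,3$. Expanding the determinant gives
$$\det(\nu,k,d)=k_1k_2k_3(k_1+k_2)(k_2+k_3)(a_1-a_2).$$
By (11)–(13),
$$0<\det(\nu,k,d)\le Y:=n_1^{-\tau}k_2k_3(k_2+k_3),\tag{15}$$
and $(a,\xi)$ lies in the region
$$0<a_2-a<W:=\frac{n_2^{-\tau}}{k_2(k_2+k_3)},\qquad0<ad_3+\xi k_3+\nu_3\le n_3^{-\tau}.$$
Adding $d$ or $k$ to $\nu$ translates this region by $(-1,0)$ or $(0,-1)$, respectively. By (L) and (15), each quadruple $n_0<\dots<n_3$ therefore gives at most $Y$ regions modulo $\mathbb Z^2$.

For fixed $a$, these regions cut out intervals in $\xi$ modulo 1. Let $S(a)$ be the sum of the $\sigma$th powers of their lengths, over all quadruples. The function $S$ has period 1, and
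$$\int_0^1S(a)\,da\le\sum_{n_0<n_1<n_2<n_3}YW\Big(\frac{n_3^{-\tau}}{k_3}\Big)^\sigma\le\sum_{n_3}n_3^{-1-\eta}\sum_{1\le n_1<n_2<n_3}n_1^{1-\tau}n_2^{-\tau}.$$
Since $\tau\ge3/2$, the inner sum is $O(\log n_3)$, and the integral is finite. Thus $\dim E_{\tau/2}(T)\le\sigma$ for almost every $T$. Take the union of the exceptional sets over rational $\tau$ and $\sigma$. Since $E_s(T)$ decreases with $s$, the assertion follows for all $s\ge3/4$.

*Case 3: $\tau>1$.* Put $b_1=2/\eta$ and $b_2=(b_1+1)/\eta$. By hypothesis, there are arbitrarily large integers $B$, and integers $A$, with
$$|a-A/B|\le B^{-(2+\tau)b_2}.$$
Fix $n_*$, and consider the set of $\xi$ having an infinite cascade with $\varepsilon_j\le n_j^{-\tau}$ whenever $n_j\ge n_*$. Take $B$ with $B^{b_1}\ge n_*$. Let $n$ be the first $n_j$ that is at least $B^{b_1}$, let $m=n_{j-1}<B^{b_1}$, and put $k=n-m$.

If $n\le B^{b_2}$, then $|a-A/B|n^2\le n^{-\tau}$. By (6), $k\xi$ is within $2n^{-\tau}$ of $B^{-1}\mathbb Z$. For each $k$, this confines $\xi$ modulo 1 to $Bk$ intervals of length $4\max(k,B^{b_1})^{-\tau}/k$. Summed over $k$, their $\sigma$th powers give $O(B^{1-b_1\eta})=O(1/B)$.

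If $n>B^{b_2}$, then $\xi$ lies in one of $k$ intervals of length $n^{-\tau}/k$. These contribute at most
$$\sum_{m<B^{b_1}}\ \sum_{n>B^{b_2}}n^{-1-\eta}=O(B^{b_1-b_2\eta})=O(1/B).$$
Letting $B\to\infty$ shows that the set has zero $\sigma$-dimensional measure. The union over $n_*$ contains every $\xi$ under consideration, so $\dim E_s(T)\le\sigma$. $\square$

We now hold the mean at zero, which is the setting of [8], and let the period vary.

**Theorem 4.** *For $s\ge1/2$ we have $\dim F_s\ge3/(2+2s)$, and*
$$\dim F_s=\frac3{2+2s}\qquad\text{for all }s\ge1.$$

*Proof.* Here $\Delta(m,n)=a(n^2-m^2)$. The lower bound follows as in Theorem 3(a), using Theorem 5(b) with $\kappa=2$ in the variable $a$.

For the upper bound, let $\tau=2s\ge2$. Take three large consecutive terms $l<m<n$ of $(n_j)$, and write $d=m^2-l^2$ and $d'=n^2-m^2$. By (6), $\varepsilon_j/d_j=a\mu_j/(n_{j-1}+n_j)$, which is strictly decreasing. Hence, with $\varepsilon=ad+\nu$ and $\varepsilon'=ad'+\nu'$,
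$$0<\nu d'-\nu'd=\varepsilon d'-\varepsilon'd\le m^{-\tau}d'.$$
By (L), there are at most $m^{-\tau}d'$ choices of $(\nu,\nu')$ modulo $\mathbb Z(d,d')$. Each confines $a$ modulo 1 to an interval of length $n^{-\tau}/d'$. For $3/(2+\tau)<\sigma<1$,
$$\sum_{l<m<n}m^{-\tau}d'\Big(\frac{n^{-\tau}}{d'}\Big)^\sigma\le\sum_nn^{2-(2+\tau)\sigma}\sum_{m<n}m^{1-\tau}<\infty,$$
since the inner sum is $O(\log n)$. $\square$

## 6 Examples

We begin with $T=2\pi$. In this case $\mu_j$ may be any integer multiple of $1/k_j$, so cascades are easy to write down.

The choice $k_j=2^j$, $\mu_j=2^{-j}$ has mean zero and $\varepsilon_j=1$. By (7), the solution lies in $H^s$ for every $-1/2<s<0$, but not in $L^2$. Thus $L^2$ cannot be replaced by any larger Sobolev space in the result of [8] for rational $T/\pi$.

Next let $f_j$ be the Fibonacci numbers, and take $k_j=f_{2j}$ and $\mu_j=f_{2j+1}/f_{2j}$. The mean is the golden ratio $\phi$, and $\varepsilon_j=\phi^{-2j}\asymp1/n_j$. The solution lies in $H^s$ exactly when $s<1/2$. No other infinite cascade with this period and mean reaches $H^{1/2}$: since $\phi$ is badly approximable, (6) forces $\varepsilon_j\ge c/k_j$ for some $c>0$.

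For a smooth example, let $q_j=2^{j!}$ and $\Lambda=\sum_{j\ge1}1/q_j$. Take
$$k_j=q_j,\qquad\mu_j=-\sum_{i\le j}\frac1{q_i}.$$
Then $n_j\le2q_j$ and $\varepsilon_j\le2q_j^{-j}$. This gives a $C^\infty$ solution with mean $-\Lambda$ and period $2\pi$ that is not in the hierarchy.

Finally, the side of the approximation in Theorem 2(b) matters. The period $2\pi\Lambda$ admits smooth solutions of mean zero and infinite level. The period $2\pi(1-\Lambda)$ admits none in $H^s$ for any $s>1$, although $1-\Lambda$ is also a Liouville number. To see this, let $p/q>\Lambda$, and take the least $i$ with $q_{i+1}/q_i\ge4q$. Then $q_i\le q^{1+o(1)}$, and comparison with the $i$th partial sum of $\Lambda$ gives
$$\frac pq-\Lambda\ge\frac1{qq_i}-\frac2{q_{i+1}}\ge\frac1{2qq_i}\ge q^{-2-o(1)}.$$
Hence $\varepsilon_j\ge n_j^{-2-o(1)}$ for every infinite cascade ending at zero, and (7) fails for $s>1$.

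## Appendix A. Approximation with moving targets

Falconer [5] introduced classes $\mathcal G^\sigma$ of subsets of $\mathbb R$ that are closed under countable intersections, and whose members have dimension at least $\sigma$ in every open interval. We use the following case of a theorem of Durand [4, Theorem 2]. Let $r_i\to0$ and $0<\sigma\le1$. If almost every real number lies within $r_i^\sigma$ of $y_i+\mathbb Z$ for infinitely many $i$, then the set of numbers at distance less than $r_i$ from $y_i+\mathbb Z$ for infinitely many $i$ belongs to $\mathcal G^\sigma$.

Part (a) below is a standard second moment estimate (see [9]). We include the proof because our targets move.

**Theorem 5.** *Let $d_1<d_2<\cdots$ be positive integers, $\theta_i\in\mathbb R$ and $0<\psi_i\le1$. Let $U$ be the set of $y\in\mathbb R$ such that $\langle d_iy+\theta_i\rangle<\psi_i$ for infinitely many $i$.*

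*(a) If $\Psi_N=\sum_{i\le N}\psi_i\to\infty$ and $\sum_{i\le N}\psi_i\operatorname{div}(d_i)=o(\Psi_N^2)$, then $U$ has full measure.*

*(b) If $d_i\asymp i^\kappa$ and $\psi_i\asymp i^{-\tau}$ with $\kappa\ge1$ and $\tau>1$, then $U\in\mathcal G^\sigma$ for all $\sigma<(\kappa+1)/(\kappa+\tau)$.*

*Proof.* (a) Let $A_i\subset\mathbb R/\mathbb Z$ be the set defined by the $i$th inequality, so that $|A_i|=\psi_i$. For $i<j$, put $g=\gcd(d_i,d_j)$. When $d_jy$ is fixed modulo 1, the point $d_iy$ is uniformly distributed over $d_j/g$ equally spaced values. Hence
$$|A_i\cap A_j|\le\psi_j(\psi_i+g/d_j).$$
The $d_i$ with $i<j$ are distinct and smaller than $d_j$, so
$$\sum_{i<j}\gcd(d_i,d_j)\le\sum_{e\mid d_j}e\cdot\frac{d_j}e=d_j\operatorname{div}(d_j).$$
It follows that $\sum_{i,j\le N}|A_i\cap A_j|\le(1+o(1))\Psi_N^2$. The Kochen–Stone form of the Borel–Cantelli lemma gives $|\limsup A_i|=1$.

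(b) The classes $\mathcal G^\sigma$ decrease as $\sigma$ increases, so we may assume that $\eta=\kappa+1-\sigma(\kappa+\tau)$ lies in $(0,1)$. The set $A_i$ consists of $d_i$ equally spaced open intervals of radius $r_i=\psi_i/(2d_i)$. Enlarging each radius to $r_i^\sigma$ produces, for large $i$, a set of the same form with $\psi_i$ replaced by $2d_ir_i^\sigma\asymp i^{\eta-1}$. Since $\operatorname{div}(d_i)=i^{o(1)}$, part (a) applies to the enlarged sets. Durand's theorem completes the proof. $\square$
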